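# Study on the formation law of the MgB₂ phase for boron grains of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract**

The diffusion-controlled formation of MgB₂ is analyzed without assuming a particular shape for the boron grains. Three results are proved. For any powder of convex grains and any sequence of boride layers, the Mg uptake is a concave function of the square root of the reduced time, and no stronger restriction holds in general. For a single product layer, the surface-to-volume ratios of convex grains fix the MgB₂ fraction within the optimal factor 27/19, with the Jander equation as the sharp lower bound. For smooth grains with necks and pores, the concavity persists in a new variable set by the least mean curvature. These laws give bounds on the formation temperatures for any heating rate and holding time. They are applied to a published quench series, using a literature activation energy and an assumed X-ray detection limit. Its narrow formation range, 653°C to 660°C, cannot result from thermally activated diffusion into grains already in full contact with Mg, whatever their shapes and sizes. No new measurement is reported.

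**Introduction**

The superconductor MgB₂ [1] is usually made by reacting magnesium with boron powder. Its formation has been examined through the phase equilibria [2], quenched samples [3], thermal analysis [4] and *in-situ* X-ray diffraction (XRD) [5,6].

Feng *et al.* [3] distinguished three stages. A diamagnetic signal is detected from about 530°C, the phase becomes macroscopic between 653°C and 660°C, and the best samples form between 750°C and 900°C. These temperatures refer to one powder and one schedule, and no phase fractions accompany them. DeFouw *et al.* later described powder kinetics by diffusion into a sphere, with activation energies of 123 to 143 kJ/mol between 670°C and 900°C [5]. For fibers, DeFouw and Dunand modeled concentric MgB₂, MgB₄ and MgB₇ shells together with cracks [6].

Such descriptions, like the classical equations of Jander [7], Ginstling and Brounshtein [8] and Carter [9], presuppose the grain shape. The error caused by that choice is uncontrolled, so a poor fit cannot distinguish a wrong shape from a wrong mechanism. Some shape-independent results are known. Aris used the volume-to-surface ratio as an approximate common length for catalyst pellets [10], and isoperimetric inequalities for the Stefan problem compare a body with a ball [11]. For the torsional rigidity of convex bodies, plates and flat cones are extremal at given volume and area, by the inequalities of Pólya and Makai, the latter recently extended to all dimensions [12].

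The present work derives sharp laws for the entire formation curve, which to my knowledge are new. The tools are borrowed. Parabolic dilations of convex domains appear in [13], and the gradient estimate below adapts the P-function method [14].

**Model preparation**

A boron grain occupies a bounded domain Ω of volume V and surface area S, and d(x) is the distance to its surface. Let c be the number of Mg atoms per two B atoms, so that c = 0, 2/7, 1/2 and 1 for B, MgB₇, MgB₄ and MgB₂. Four assumptions are made.

1. Diffusion limits the reaction.
2. From the moment of contact, the whole surface is saturated with Mg.
3. The grain neither cracks nor deforms. Swelling is examined separately for spheres.
4. The temperature is uniform and enters through a common factor $k(T)=k_0e^{-E/R_gT}$. A common factor is not needed for isothermal runs.

With the reduced time $\theta=\int k\,dt$, counted from the contact,

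$$\partial_\theta c=\Delta\Phi(c)\ \text{ in }\Omega,\qquad \Phi=1\ \text{ on }\partial\Omega,\qquad c=0\ \text{ at }\theta=0. \tag{1}$$

Here Φ rises from 0 to 1, and kΦ′ is the diffusivity. For smooth Φ with Φ′ > 0, the solution is unique, lies in [0,1], obeys the comparison principle, and is smooth up to a smooth surface for θ > 0 [15]. Line compounds correspond to a staircase Φ with one vertical part per boride. Their solutions are weak limits of those for smooth Φ, by the stability of (1) as a gradient flow in H⁻¹ [16]. Inequalities linear in c therefore need only be proved for smooth Φ.

Comparison and scaling give two rules.

(A) If Ω′ ⊂ Ω, then $c_{\Omega'}\ge c_\Omega$ in Ω′.

(B) Multiplying lengths by λ and θ by λ² leaves c unchanged.

The uptake is $M=\int_\Omega c$, and the conversion is α = M/V. The MgB₂ fraction X is the volume fraction where c ≥ γ, with γ the Mg-poor edge of that phase (γ = 1 for a line compound). Thus γX ≤ α. For a powder, α and X are volume averages over the grains.

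In a half-space, the solution at depth z is $f(z/\sqrt\theta)$, with f nonincreasing and f(0+) = 1. The uptake per unit area is

$$s=\sqrt\theta\int_0^\infty f,$$

and the MgB₂ layer has thickness κs, where κ depends only on Φ.

The *single-layer model* has MgB₂ as its only product. Then X = α, κ = 1 and $s=\sqrt{2\theta}$. For a sphere it is the model of [8].

**Result and discussion**

The first result determines which formation curves are possible.

**Theorem 1.** *For every Φ and every powder of convex grains, α is a concave function of s. There is a unique probability measure ν on (0,∞) with*

$$\alpha(s)=\int\min(s/\ell,1)\,d\nu(\ell),\qquad \int \frac{d\nu(\ell)}{\ell}=\frac SV, \tag{2}$$

*where S and V are totals for the powder. Conversely, every concave function with α(0+) = 0 and α(∞) = 1 is a uniform limit of formation curves of convex powders in the single-layer model.*

*Proof.* Consider one convex grain. For y in its closure and 0 < λ < 1, the reduced copy y + λ(Ω − y) lies in Ω. Rules (A) and (B) give

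$$c\big(y+\lambda(x-y),\lambda^2\theta\big)\le c(x,\theta). \tag{3}$$

Suppose first that Ω and Φ are smooth. Take y on the surface and x = y + εn, with n the inward normal. Apply 1 − Φ to (3), divide by ε, and let ε → 0. The inward flux $J=-\partial_n\Phi$ then satisfies

$$\lambda J(y,\lambda^2\theta)\ge J(y,\theta).$$

Hence $\sqrt\theta J$ is nonincreasing at every surface point. Since dM/ds is a constant multiple of $\sqrt\theta\int_{\partial\Omega}J$, the uptake is concave in s.

Now compare Ω with its supporting half-spaces by (A). The flux is at most the planar flux, and the concentration is at least the planar one:

$$M\le Ss,\qquad c(x,\theta)\ge f\big(d(x)/\sqrt\theta\big). \tag{4}$$

For a grain with edges, place the origin inside it and choose smooth convex domains between λΩ and Ω, with λ → 1. The unreacted amount V − M is monotone under inclusion by (A), so the uptakes converge by (B). The areas converge too. The concavity and (4) survive this limit and the limit to a staircase Φ.

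The second inequality in (4) gives α(∞) = 1. If ξ(g) is the depth at which f falls to the level g, it also gives

$$M\ge\int_0^1\big|\{d<\xi(g)\sqrt\theta\}\big|\,dg .$$

For a convex body, |{d < a}| = Sa + o(a). Fatou's lemma and M ≤ Ss then yield α′(0) = S/V. All these properties pass to volume averages.

Put dν = −ℓ dα′(ℓ), which is nonnegative by concavity. Integration by parts gives (2) and the total mass α(∞) = 1. Differentiating (2) twice shows that ν is unique.

For the converse, take a square plate of thickness 2ℓ in the single-layer model. By (4),

$$\min(s/\ell,1)\le\alpha\le\min(sS/V,1),$$

and S/V → 1/ℓ as the plate widens. Any function in the stated class has the integral form in (2). Approximating its ν by finitely many atoms gives the required powder of plates. ∎

Every convex powder thus takes up Mg exactly as one particular mixture of ideal plates does. In particular,

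$$\alpha(\theta_1)\ge\alpha(\theta_2)\sqrt{\theta_1/\theta_2}\qquad(\theta_1<\theta_2). \tag{5}$$

No size distribution, shape or prefactor k₀ enters (5).

The second result locates the curve. Write r = 3V/S, which is the radius for a sphere, and let $j(X)=1-(1-X)^{1/3}$ be the Jander function.

**Theorem 2.** *For every Φ and every convex grain,*

$$X\ge1-(1-\kappa s/r)_+^3,\qquad \alpha\le\min(3s/r,1), \tag{6}$$

*and j(X)/s is nondecreasing as long as X < 1. In the single-layer model both bounds are optimal for every s. The lower one is approached by flat double cones and the upper one by wide plates.*

*Proof.* The upper bound and its optimality were obtained above. By (4), the core K = {c < γ} lies, up to a null set, in $\Omega_{\kappa s}$, where $\Omega_a=\{d>a\}$. By the Brunn–Minkowski inequality [17], $|\Omega_a|^{1/3}$ is concave in a while it is positive. Its initial slope is $-S/(3V^{2/3})$. Hence $|\Omega_a|\le V(1-a/r)_+^3$, which proves the lower bound.

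Next, (3) gives

$$(1-\lambda)\Omega+\lambda K(\theta)\subset K(\lambda^2\theta).$$

For a staircase Φ, each core is here replaced by its set of density points. If X(s) < 1, the Brunn–Minkowski inequality yields

$$(1-X(\lambda s))^{1/3}\ge 1-\lambda+\lambda(1-X(s))^{1/3}.$$

This is j(X(λs)) ≤ λ j(X(s)), the claimed monotonicity.

Finally, take the double cone |z| < h(1 − |y|/Λ), with y in the plane, and let Λ → ∞. Then r → h. Tile the midplane by squares of side $\omega=\sqrt{h\Lambda}$. Over each interior square take the tallest inscribed box, of half-height ℓᵢ. Rule (A) and the bound M ≤ Ss for each box give

$$V-M\ \ge\ \sum_i2\omega^2\,(\ell_i-s-4hs/\omega)_+ .$$

Both h/ω and ω/Λ tend to zero. Divided by V, the right side is a Riemann sum with limit $(1-s/h)_+^3$. This matches the lower bound in (6) when X = α and κ = 1. ∎

The Jander equation is only an approximation for spheres. Theorem 2 shows that it is the exact lower envelope over all convex shapes with a given r.

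With σ = s/r and κ = 1, the ratio of the two bounds is 1 − σ + σ²/3 for σ ≤ 1/3, and it increases afterwards. Its minimum is 19/27. Averaging over the volume distribution m of r gives, for the single-layer model,

$$\tfrac{19}{27}\,Y\le X\le Y,\qquad Y=\int\min(3s/r,1)\,dm(r), \tag{7}$$

with both constants optimal.

Boron powders also contain necked and porous aggregates. For these the plane must be replaced by a spherical pore of radius ρ. A product layer of thickness a around such a pore has the reduced time and the uptake per unit area

$$\theta=\frac{a^2}{2}+\frac{a^3}{3\rho},\qquad v=a+\frac{a^2}{\rho}+\frac{a^3}{3\rho^2}. \tag{8}$$

These equations define v as a function of θ. Below, the mean curvature is the average of the two principal curvatures, counted positive for a ball.

**Theorem 3.** *Consider the single-layer model in any smooth bounded grain. Then α is concave in θ. If the mean curvature is everywhere at least −1/ρ, then α is concave in v, and*

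$$\alpha\le vS/V,\qquad \alpha(\theta_1)\ge\alpha(\theta_2)\,\frac{v(\theta_1)}{v(\theta_2)}\quad(\theta_1<\theta_2). \tag{9}$$

*Both inequalities are optimal for every ρ.*

Every smooth grain meets the hypothesis for some ρ. Letting ρ → ∞ extends (5), in this model, to all grains of nonnegative mean curvature.

*Proof.* The function $u=\int_0^\theta\Phi\,d\theta'$ solves the obstacle problem

$$u\ge0,\qquad \Delta u=\mathbf 1_L,\qquad u=\theta\ \text{ on }\partial\Omega,$$

where L = {u > 0} is the product layer and M = |L|. The solution is $C^{1,1}$ up to the boundary and smooth in L. Also $0\le u_2-u_1\le\theta_2-\theta_1$ for θ₁ < θ₂ [18].

*Step 1: the rate is a capacity.* Let C(θ) be the minimum of $\int|\nabla\psi|^2$ over ψ equal to 1 on ∂Ω and to 0 almost everywhere on Ω∖L. Write δ for increments from θ₁ to θ₂, and put p = (u₂ − u₁)/δθ. Then $\Delta p=\mathbf 1_{L_2\setminus L_1}/\delta\theta$, and for every ψ equal to 1 on ∂Ω,

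$$\int\nabla p\cdot\nabla\psi=\int(1-\psi)\,\Delta p .$$

The choice ψ = p gives $C(\theta_2)\le\int|\nabla p|^2\le\delta M/\delta\theta$. For the minimizer ψ₁ at θ₁, the right side equals δM/δθ. By the Cauchy–Schwarz inequality, the left side is at most $(C(\theta_1)\,\delta M/\delta\theta)^{1/2}$. Thus

$$C(\theta_2)\le\delta M/\delta\theta\le C(\theta_1). \tag{10}$$

So M is concave in θ, and dM/dθ = C almost everywhere.

*Step 2: a gradient bound.* With b = ρ + a, the solution around the pore at radius w ∈ [ρ,b] is

$$U(w)=\frac{w^2}{6}+\frac{b^3}{3w}-\frac{b^2}{2}.$$

It satisfies U″ + 2U′/w = 1, U(b) = U′(b) = 0, U(ρ) = θ and U′(ρ) = −v. Extend it by zero beyond b.

Where d is smooth, $-\Delta d=\sum k_i/(1-dk_i)$, with kᵢ the principal curvatures at the nearest surface point. The singular part of Δd is nonpositive [19]. The summand is increasing and convex in kᵢ, so Δd ≤ 2/(ρ + d) as a distribution. Therefore ΔU(ρ + d) ≥ 1 where d < a, and comparison gives u ≥ U(ρ + d). The two functions agree on ∂Ω, so |∇u| ≤ v there. Integrating Δu gives M ≤ Sv.

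Define F on [0,θ] by F(U) = U′², and write μ = U″ ≥ 1. Direct differentiation gives

$$F'=2\mu,\qquad FF''=(\mu-1)(3\mu-1),\qquad F''=2U'''/U'=O(F^{-1/2}).$$

The claim is that |∇u|² ≤ F(u) throughout Ω. Since u is nonnegative and $C^{1,1}$, and F(u) ≥ 2u, there is a constant N with |∇u|² ≤ NF(u). For ε > 0, let λ ≥ 1 be the least number with

$$|\nabla u|^2\le\lambda F(u)+\varepsilon .$$

If λ > 1, equality holds somewhere. That point is not on ∂Ω, where |∇u|² ≤ v² = F. It has ∇u ≠ 0, so it lies in L.

At this maximum of |∇u|² − λF(u), the vector ∇u is an eigenvector of the Hessian of u with eigenvalue λμ. The other two eigenvalues sum to 1 − λμ. Hence

$$\begin{aligned}0&\ge\Delta\big(|\nabla u|^2-\lambda F(u)\big)\\&\ge2\lambda^2\mu^2+(1-\lambda\mu)^2-2\lambda\mu-\lambda F''(\lambda F+\varepsilon)\\&=(\lambda-1)(4\lambda\mu-\lambda-1)-\lambda\varepsilon F''\\&\ge2\lambda(\lambda-1)-\lambda\varepsilon F''.\end{aligned}$$

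At this point F ≥ ε/N, so $\lambda-1\le\varepsilon F''/2=O(\sqrt\varepsilon)$. Letting ε → 0 proves the claim.

*Step 3: the front is at least as fast as around the pore.* Define w(x,θ) ∈ [ρ,b] by u = U(w), and set w = ρ outside Ω. By Step 2, w is 1-Lipschitz in x. In L, the equation Δu = 1 becomes

$$\Delta(1/w)=\frac{1-|\nabla w|^2}{w^2\,|U'(w)|}\ge0 .$$

At fixed w, the θ-derivative of U is

$$P(w)=\frac{1/w-1/b}{1/\rho-1/b}.$$

So P(w) at time θ₁ is subharmonic in L₁. It equals 1 on ∂Ω and 0 on the front. The function p is harmonic in L₁, nonnegative, and equal to 1 on ∂Ω. Hence p ≥ P(w) in L₁.

Letting δθ → 0 gives $\partial_\theta u\ge P(w)$ at almost every time when x ∈ L. But $\partial_\theta u=P(w)+U'\partial_\theta w$ with U′ < 0. Thus w(x,θ) is nonincreasing once x has entered L.

Now label times by a. If x ∈ L(a), then w(x) < b at time a + h too. Every point of Ω within distance h of x then has w < b + h, and so lies in L(a + h).

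*Step 4: concavity.* Put A = (b/ρ)² and R = aρ/b. By (8),

$$dv/da=A,\qquad d\theta/da=AR,\qquad dR/da=1/A .$$

With ψ₁ the minimizer at a, consider

$$q=R\psi_1+\big(h-\operatorname{dist}(x,L(a))\big)_+/A .$$

It equals R + h/A on ∂Ω and, by Step 3, vanishes outside L(a + h). The gradient of its first term vanishes almost everywhere outside L(a). That of its second term is at most 1/A and vanishes almost everywhere outside L(a + h)∖L(a). Using (10),

$$\begin{aligned}(R+h/A)^2\,C(a+h)&\le R^2C(a)+\delta M/A^2\\&\le C(a)\big[R(R+h/A)+O(h^2)\big].\end{aligned}$$

Thus (RC)(a + h) ≤ (RC)(a) + O(h²), uniformly on compact ranges of a > 0. Summing over ever finer partitions shows that RC is nonincreasing. Since dM/dv = RC almost everywhere, M is concave in v, and (9) follows.

For optimality, take a large ball containing a lattice of pores of radius ρ, spaced so that their layers do not meet by time θ₂. As the ball grows, its outer surface becomes negligible and M/S → v at both times. ∎

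The swelling neglected so far can be checked against Carter's sphere [9]. Let Z be the volume ratio of product to boron, about 1.9 for MgB₂. With s again the planar uptake, his law reads

$$\frac{d(s^2)}{d\alpha}=\frac{2r^2}{3Z}\Big[(1-\alpha)^{-1/3}-(1+(Z-1)\alpha)^{-1/3}\Big]=\frac{2r^2}{3}\sum_{n\ge1}e_n\,\frac{1-(1-Z)^n}{Z}\,\alpha^n ,$$

where eₙ > 0 are the Taylor coefficients of $(1-\alpha)^{-1/3}$. For 1 ≤ Z ≤ 2, the fraction in the sum lies in [0,1].

Hence s is the Euclidean norm of a sequence of nonnegative convex functions of α, and so it is convex in α. The first term gives s ≥ rα/3. Replacing the fractions by 1 gives

$$\frac{d(s^2)}{d\alpha}\le\frac{2r^2}{3}\big[(1-\alpha)^{-1/3}-1\big]\le\frac{d(r^2j^2)}{d\alpha},$$

so s ≤ r j(α). The swelling sphere therefore obeys both the concavity law and (6). I have not proved this for other swelling shapes.

The formation temperatures now follow in the single-layer model. Let the sample be heated at the rate β to T and held for a time $t_h$, with the Mg contact established at $T_w$. Then

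$$\theta(T)=k(T)\,[t_h+\tau(T)],\qquad \tau(T)=\frac1\beta\int_{T_w}^T\frac{k(T')}{k(T)}\,dT' . \tag{11}$$

Since $TT_w\le TT'\le T^2$ in the integral,

$$G(R_gTT_w/E)\le\tau\le G(R_gT^2/E),\qquad G(B)=\frac B\beta\big(1-e^{-(T-T_w)/B}\big). \tag{12}$$

By (6), convex grains with a common r first reach the fraction X at a reduced time in the optimal interval

$$r^2X^2/18\le\theta\le r^2j(X)^2/2 . \tag{13}$$

Equations (11) and (13) bracket the corresponding temperature for any heating rate and holding time. Because τ increases with T, the bracket is at most $(2R_gT^2/E)\ln[3j(X)/X]$ wide, with T its upper end. For E ≥ 123 kJ/mol and T ≤ 750°C, the width is below 2.5 K at X = 5%, 31 K at 50%, and 98 K at 95%. The onset is therefore almost independent of shape, while the completion can depend on it strongly.

By (5), going from 5% to 95% multiplies θ by at least 361 in any convex powder. For identical grains, the monotonicity of j(X)/s shows that the factor is also below 1390.

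These results can be confronted with the quench series of Feng *et al.* [3], for which β = 400 K/h and $t_h$ = 10 min. There the MgB₂ peaks first appear at 660°C, the preceding sample being at 653°C, and the raw materials have disappeared by about 750°C. Two inputs are needed, and the numbers below are conditional on them.

- The XRD detection limit, which [3] does not state, is taken as 5%. Thus X(653°C) ≤ 0.05 and X(750°C) ≥ 0.95.
- The bound E ≤ 143 kJ/mol, obtained on other boron powders [5], is taken to hold from 650°C to 750°C. By (11), θ(T)/θ(750°C) decreases with E, so 143 kJ/mol is the least favorable case.

Suppose first that the contact is complete at the Mg melting point, 650°C. An earlier contact adds the same amount to every θ and only strengthens what follows. Since τ(660°C) ≤ 1.5 min,

$$\frac{\theta(660^\circ\mathrm C)}{\theta(653^\circ\mathrm C)}\le1.15\,\exp\frac{E}{1026\ \mathrm{kJ/mol}}<1.33 .$$

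Across this range X could grow by a factor of at most 1.33 for any shape, and 1.16 for convex grains. A mere doubling would require E > 560 kJ/mol for any shape, and E > 1200 kJ/mol for convex grains.

Moreover, (11) and (12) give θ(653°C)/θ(750°C) ≥ 0.103. Hence X(653°C) would exceed 9% for any shape and 30% for convex grains, against the observation. No choice of shapes and sizes removes this conflict.

If the growth is diffusion-controlled, the Mg contact must therefore have been incomplete in the 653°C run. This supports the usual association of the second stage with liquid Mg [3,4], and it can be made quantitative. Suppose that convex grains making up a fraction φ of the boron were in full contact from 650°C. Their converted volume at 750°C is at least φ − 0.05 of the total. Then (5) gives 0.32(φ − 0.05) ≤ 0.05, so φ ≤ 21%.

Suppose instead that the contact becomes complete at some common temperature $T_w$ ≤ 660°C. The least favorable choice is 660°C itself. Equations (5), (11), (12) and Theorem 3 then give these lower bounds.

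| T | θ(T)/θ(750°C) | X, convex grains | X, any smooth shape |
|---|---|---|---|
| 660°C | 0.115 | 32% | 10% |
| 680°C | 0.213 | 43% | 20% |
| 700°C | 0.351 | 56% | 33% |

The first sample to gain contact also receives the whole 10 min hold, and it must pass well above the detection limit. This accounts for an abrupt appearance of the phase without an anomalous activation energy.

**Conclusion**

The formation of MgB₂ under diffusion control obeys laws that require no model shape. For convex grains, the possible uptake curves are, up to uniform limits, exactly the mixtures of plate curves. For a single product layer, the parabolic and Jander equations are their optimal envelopes at a given surface-to-volume ratio, and they differ by at most the factor 27/19. For other smooth grains, a spherical pore supplies the optimal comparison.

The empirical onset and completion temperatures of the macroscopic phase are thereby replaced by bounds valid for any heating rate and holding time. Under the two stated inputs, the range from 653°C to 660°C is too narrow for thermally activated growth at full contact, and it is consistent with the establishment of the Mg contact. The model does not predict the contact temperature itself, the trace signal near 530°C, or the Mg loss above 900°C. Its assumptions can be tested directly. For a convex powder, an isothermal uptake curve that bends upward against √t proves that nucleation, cracking, a changing Mg supply or another process outside (1) is at work.
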